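# Counting threshold functions on grids of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseyev gave an exact and an asymptotic formula for the number of threshold functions on a planar rectangular grid. We extend both to every dimension. For fixed $d\ge3$, the grid $\{0,\dots,k-1\}^d$ carries $c_dk^{d^2}+O(k^{d^2-1-\eta})$ threshold functions, with an explicit $\eta>0$. We show that $c_3=14/(9\pi^2\zeta(3))$ and that $c_d\sim2/d!$ as $d\to\infty$. The estimate is uniform over all boxes and has a version for all convex bodies. In the plane we improve the best known error term for rectangles and determine its exact exponent in terms of the zeros of $\zeta$.

## 1. Introduction

For a finite set $X\subset\mathbb R^d$, let $T(X)$ be the number of *threshold functions* on $X$. These are the functions $X\to\{0,1\}$ whose zero set has the form $\{x\in X:a\cdot x+b\le0\}$. We write $T(k_1,\dots,k_d)$ when $X=\prod_i\{0,\dots,k_i-1\}$, and put $P(k,d)=T(k,\dots,k)$.

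### Previous results

For $2\le m\le n$ put
$$E(m,n)=T(m,n)-\frac6{\pi^2}m^2n^2,\qquad \mathcal L(m)=(\log m)^{3/5}(\log\log 3m)^{-1/5}.$$
Exact and asymptotic formulas in the plane were found by Koplowitz, Lindenbaum and Bruckstein [12], Acketa and Žunić [1], and Alekseyev [2]. Alekseyev's bound is $E(m,n)\ll mn^2\log m$.

The best known bound for rectangles is $E(m,n)\ll mn^2$, due to Haukkanen and Merikoski [8]; see also the account in [20]. For squares, work of Ernvall-Hytönen, Matomäki, Haukkanen and Merikoski [6, 8] gives $E(m,m)\ll m^3e^{-c\mathcal L(m)}$. It also gives $E(m,m)\ll m^{5/2+\varepsilon}$ under the Riemann hypothesis (RH). The paper [8] asks whether this last bound implies RH.

For $d\ge3$, Schläfli's classical bound gives
$$P(k,d)\le2\sum_{i\le d}\binom{k^d-1}{i}\sim\frac2{d!}k^{d^2}.$$
Lower bounds aimed at large $d$ appear in [10, 13]. The regime $k=2$, $d\to\infty$ is treated in [19], following work of Irmatov. I know of no previous asymptotic formula for $P(k,d)$ as $k\to\infty$ for any fixed $d\ge3$.

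### New results

**Theorem 1.** *Let $d\ge3$. There is a constant $c_d>0$, defined in (2) below, such that for all integers $k_1,\dots,k_d\ge2$, with $k=\min k_i$,*
$$T(k_1,\dots,k_d)=c_d\,(k_1\cdots k_d)^d\Big(1+O_d\big(k^{-1-1/(24d^3)}\big)\Big).$$
*Moreover $c_3=\dfrac{14}{9\pi^2\zeta(3)}=0.1311\ldots$, and for some absolute $\gamma<2/3$,*
$$c_d=\frac2{d!}\left(1-\frac34\binom d3\Big(\frac23\Big)^d+O(\gamma^d)\right)\qquad(d\to\infty).$$

The *lattice width* of a convex body $K\subset\mathbb R^d$ is $\min_{a\in\mathbb Z^d\setminus0}\max_{x,y\in K}a\cdot(x-y)$.

**Theorem 2.** *Let $d\ge3$. There is an affine invariant $c(K)\in(0,2/d!]$ such that every convex body $K\subset\mathbb R^d$ of lattice width $w\ge w_0(d)$ satisfies*
$$T(K\cap\mathbb Z^d)=\big(c(K)+O_d(1/w)\big)\operatorname{vol}(K)^d .$$
*For $d=3$,*
$$c(K)=\frac{1}{\zeta(2)\zeta(3)}\Big(\frac13-\frac{e(K)}4\Big),$$
*where $e(K)$ is the probability that $x+y-z\in K$ for independent uniform points $x,y,z\in K$.*

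The order $1/w$ is best possible, because the cubes $[0,s]^d$ with $k-1\le s<k$ all contain the same lattice points.

A lattice polytope is *empty* if its only lattice points are its vertices. Let $v(\Pi)$ be the number of vertices of $\Pi$. We include $\Pi=\varnothing$, of dimension $-1$. Write $y_+=\max(y,0)$.

**Theorem 3.** *If $K\subset\mathbb R^d$ is a convex body containing a lattice point, then*
$$T(K\cap\mathbb Z^d)=2\sum_\Pi(-1)^{v(\Pi)-d},$$
*summed over the empty lattice polytopes $\Pi\subset K$ with $\dim\Pi\equiv d-1\pmod2$. In particular,*
$$T(k_1,k_2,k_3)=2k_1k_2k_3+\sum_{\substack{u,v\in\mathbb Z^3\\ u\times v\ \mathrm{primitive}}}\left[\frac13\prod_{i=1}^3\big(k_i-\max(|u_i|,|v_i|,|u_i-v_i|)\big)_+-\frac14\prod_{i=1}^3\big(k_i-|u_i|-|v_i|\big)_+\right].$$

For $d=2$, Theorem 3 gives the known formula [1, 2]
$$T(m,n)=2+\sum_{\gcd(i,j)=1}(m-|i|)_+(n-|j|)_+ .\tag{1}$$

Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta$.

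**Theorem 4.** *Uniformly for $2\le m\le n$, with an absolute $c>0$,*
$$E(m,n)\ll mn^2e^{-c\mathcal L(m)}\qquad\text{and}\qquad E(m,n)\ll_\varepsilon m^{\Theta+\varepsilon}n^2 .$$
*For every real $a\ge1$,*
$$\limsup_{m\to\infty}\frac{\log|E(m,\lceil m^a\rceil)|}{\log m}=2a+\Theta .$$

Thus the bound $E(m,m)\ll_\varepsilon m^{5/2+\varepsilon}$ is equivalent to RH, which answers the question in [8].

That paper also conjectured the bounds $E\ll(mn)^{3/2}e^{-c\mathcal L(mn)}$ and, under RH, $E\ll(mn)^{5/4+\varepsilon}$. Theorem 4 proves both conjectures when $n/m$ is bounded. It also shows that along $n=\lceil m^a\rceil$ the first bound fails for $a>2$ and the second fails for $a>1$.

A recent preprint [14] announces $\Theta\le7/8$. Granting this, Theorem 4 gives $E\ll m^{7/8+\varepsilon}n^2$. Nothing below depends on [14].

### Notation and the constant

In Sections 3–7 we have $d\ge3$ and $r=d-1$. Until Section 7, implied constants depend only on $d$ and, where it occurs, on $\varepsilon$.

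Let $e_0=0$, let $e_1,\dots,e_r$ be the standard basis of $\mathbb R^r$, and let $\mathbb R^j=\operatorname{span}(e_1,\dots,e_j)$. We identify a tuple $x=(x_0,\dots,x_r)\in(\mathbb R^d)^d$ with the affine map
$$x(\lambda)=x_0+A_x\lambda\quad(\lambda\in\mathbb R^r),\qquad x(e_j)=x_j .$$
Let $\sigma(x)=\min_{|\lambda|=1}|A_x\lambda|$. Then $\Omega=\{x:\sigma(x)>0\}$ is the set of affinely independent tuples.

The letters $\Lambda,\Lambda'$ always denote lattices in $\mathbb R^r$ containing $\mathbb Z^r$, and $q(\Lambda)=[\Lambda:\mathbb Z^r]$. Given $K$, define for $x\in\Omega$
$$\nu_j(x)=\#\{\lambda\in\Lambda\cap\mathbb R^j:x(\lambda)\in K\}.$$
Put $W_\Lambda(x)=1/(\nu_1(x)\cdots\nu_r(x))$ on $\Omega\cap K^d$, and $W_\Lambda=0$ elsewhere. With $Z_d=\zeta(2)\zeta(3)\cdots\zeta(d)$, define
$$c(K)=\frac{2}{Z_d\operatorname{vol}(K)^d}\sum_\Lambda q(\Lambda)^{-d}\int W_\Lambda(x)\,dx,\qquad c_d=c([0,1]^d).\tag{2}$$
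This is an affine invariant. On $\Omega\cap K^d$ we have $\nu_j\ge j+1$, and $\sum q(\Lambda)^{-d}=Z_d$ by (6) below. Hence $0<c(K)\le2/d!$.

## 2. Exact formulas

Let $X\ne\varnothing$. The threshold functions on $X$ correspond to the chambers of the arrangement of hyperplanes $\{(a,b):a\cdot x+b=0\}$, $x\in X$, in $\mathbb R^{d+1}$. For $S\subset X$ let $\operatorname{rk}S=1+\dim\operatorname{aff}S$, and put
$$b_j=\sum_{\operatorname{rk}S=j}(-1)^{|S|-j}\qquad(0\le j\le d+1).$$
The theorems of Whitney and Zaslavsky [16, 21] give $T(X)=\sum b_j$. Also $\sum(-1)^jb_j=\sum_S(-1)^{|S|}=0$. Therefore
$$T(X)=2(b_d+b_{d-2}+\cdots).\tag{3}$$

**Proof of Theorem 3.** We use a cancellation familiar from the theory of free sets of point configurations; compare [5]. Let $X=K\cap\mathbb Z^d$, and group the sets $S$ according to $\Pi=\operatorname{conv}S$. Such a set consists of the vertices of $\Pi$ together with an arbitrary subset of its other lattice points. So the signs cancel unless $\Pi$ is empty, and (3) gives the first formula.

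An empty polygon has at most four vertices, since two vertices congruent modulo $2$ in the lattice of its plane would have a lattice midpoint. Any three vertices form an affine basis of that lattice, by Pick's theorem. So the polygon is a triangle or a parallelogram spanned by a lattice basis.

A triangle has six descriptions as $\{p,p+u,p+v\}$. A parallelogram has eight descriptions as $\{p,p+u,p+v,p+u+v\}$. Vectors $u,v\in\mathbb Z^3$ form a basis of the lattice in their plane exactly when $u\times v$ is primitive. Thus, for $d=3$,
$$T(X)=2|X|+\tfrac13N_\triangle-\tfrac14N_\square,\tag{4}$$
where $N_\triangle$ and $N_\square$ count the triples $(p,u,v)$ with $u\times v$ primitive whose triangle, respectively parallelogram, lies in $K$. Counting the positions of $p$ in a box gives the second formula. ∎

For example, $\{0,1\}^3$ contains 56 empty triangles and 12 empty parallelograms. This gives the known value $2(8+56-12)=104$.

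For the asymptotics we need a formula with positive terms. We average the broken circuit theorem over all orders, an idea taken from Irmatov [9].

The broken circuit theorem [16, Lecture 4] has the following standard form. For any linear order on $X$, the number $b_j$ counts the affinely independent tuples $(x_0,\dots,x_{j-1})$ in which each $x_i$ is the least element of $F_i=X\cap\operatorname{aff}(x_0,\dots,x_i)$. In particular $0\le b_j\le|X|^j$.

Under a uniformly random order, a given independent tuple has this property with probability $\prod_i|F_i|^{-1}$. Indeed $x_i\notin F_{i-1}$, so conditioning on $x_i$ being least in $F_i$ leaves the order on $F_{i-1}$ uniform.

Now let $X=K\cap\Gamma$ for a lattice $\Gamma\subset\mathbb R^d$. For $x\in\Gamma^d\cap\Omega$ put $\Lambda(x)=A_x^{-1}\Gamma$. Then $|F_j|$ is the number $\nu_j(x)$ formed with $\Lambda=\Lambda(x)$, so (3) gives
$$T(X)=2\sum_{x\in\Gamma^d\cap\Omega}W_{\Lambda(x)}(x)+O(|X|^{d-2}).\tag{5}$$

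## 3. Sums over lattices

We use the standard fact [4] that every lattice $M$ has a *reduced basis* $(v_i)$. The lengths $|v_i|$ are comparable to the successive minima, $\prod|v_i|\asymp\det M$, and $|\sum t_iv_i|\asymp\sum|t_i||v_i|$.

A finite-index sublattice of $\mathbb Z^r$ has a unique basis $h_ie_i+\sum_{j<i}c_{ij}e_j$ with $0\le c_{ij}<h_j$. There are $h_1^{r-1}h_2^{r-2}\cdots h_{r-1}$ sublattices with given $h_1,\dots,h_r$. Hence a lattice $M$ of rank $r$ has $O(J^r)$ sublattices of index at most $J$, and
$$\sum_{L\subset M}[M:L]^{-s}=\prod_{i=0}^{r-1}\zeta(s-i)\qquad(s>r).\tag{6}$$

For a finite abelian group $G$, let $\mu(G)$ be the Möbius function of its subgroup lattice. It is multiplicative over Sylow subgroups. It equals $(-1)^jp^{j(j-1)/2}$ on $(\mathbb Z/p)^j$ and vanishes on all other abelian $p$-groups [7]. The Gaussian binomial theorem gives, for $s>r$,
$$\sum_{L\subset M}\frac{\mu(M/L)}{[M:L]^s}=\prod_{i=0}^{r-1}\zeta(s-i)^{-1}.\tag{7}$$
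We also have
$$\sum_{L\subset M}\frac{|\mu(M/L)|}{[M:L]^s}\le\sum_{L\subset M}\frac{\mu(M/L)^2}{[M:L]^s}<\infty\qquad(s>r),\tag{8}$$
because the last series has Euler factors $1+O(\sum_{j=1}^rp^{j(r-1-s)})$. By duality, (6)–(8) also hold for superlattices.

Let $\rho(\Lambda')$ be the last successive minimum of the dual lattice $\Lambda'^*\subset\mathbb Z^r$. Then $1\le\rho(\Lambda')\le q(\Lambda')$. The next lemma improves this upper bound on average. It requires $d\ge3$.

**Lemma 5.** *With $\theta=1/(4d)$,*
$$\sum_{\Lambda\subset\Lambda'}|\mu(\Lambda'/\Lambda)|\,\rho(\Lambda')\,q(\Lambda')^{-d+\theta}<\infty .$$

*Proof.* For $L\subset\mathbb Z^r$ write $[L]$ for its index and $\ell(L)$ for its last minimum. We first show that
$$\sum_{[L]\le J}\ell(L)^2\ll J^{r+2-1/d}.\tag{9}$$
Put $Y=J^{1/(2d)}$. If the first minimum of $L$ exceeds $Y$, then $\ell(L)\ll J/Y$, because $r\ge2$. Such lattices contribute $O(J^{r+2}Y^{-2})$.

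Every other $L$ contains one of the $O(Y^r)$ nonzero integer vectors of length at most $Y$. Fix such a vector. After a change of basis it equals $ge_1$ with $1\le g\le Y$, and $L$ contains it only if $h_1\mid g$. This leaves $O(Y^rJ^{r-1})$ lattices, each with $\ell(L)\le J$. The total contribution is $O(Y^{2r}J^{r+1})$, and (9) follows.

We have $2(d-\theta)=(r+\theta)+(r+2-3\theta)$ and $3\theta<1/d$. So Cauchy–Schwarz with (6), (8) and (9) shows that both
$$S_1=\sum_L\ell(L)[L]^{-d+\theta}\quad\text{and}\quad S_2=\sum_L|\mu(\mathbb Z^r/L)|\,\ell(L)[L]^{-d+\theta}$$
are finite.

Dualize the sum in the lemma to a sum over $L'\subset L\subset\mathbb Z^r$. A reduced basis gives an isomorphism $\phi:\mathbb Z^r\to L$ of norm $O(\ell(L))$. Hence $\ell(L')\ll\ell(L)\,\ell(\phi^{-1}L')$, and the sum is $O(S_1S_2)$. ∎

## 4. A sieve

### Normalization

After an affine change of coordinates, we may assume in Theorems 1 and 2 that the lattice is
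$$\Gamma=k_1^{-1}\mathbb Z\times\dots\times k_d^{-1}\mathbb Z,\qquad 2\le k=k_1\le\dots\le k_d,\qquad N=k_1\cdots k_d,$$
and that $K$ lies between two balls centred at $0$ whose radii depend only on $d$.

For Theorem 1, rescale $\prod[-\frac12,k_i-\frac12]$ to a unit cube, and take as origin a lattice point nearest its centre.

For Theorem 2, first make the John ellipsoid of $K$ a unit ball. Then send the normalized vectors of a reduced lattice basis to the standard basis. This second map and its inverse have bounded norm. The $k_i$ are now real numbers, and $k\asymp w$ because $k$ is the length of a shortest nonzero vector of $\Gamma^*$. For large $w$, a lattice point near the centre of the ellipsoid serves as origin.

In both cases the original volume is $N\operatorname{vol}K$, and $|K\cap\Gamma|\ll N$.

### Reduction to Riemann sums

Let $G(\Lambda')=\{x:x(\Lambda')\subset\Gamma\}$. Membership means that $x_0\in\Gamma$ and that the $i$-th row of $A_x$ lies in $k_i^{-1}\Lambda'^*$ for each $i$. So $G(\Lambda')$ is a lattice of covolume $(q(\Lambda')/N)^d$. It has a fundamental parallelepiped of diameter $O(\rho(\Lambda')/k)$. Define
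$$D(f,\Lambda')=\Big(\frac{q(\Lambda')}N\Big)^d\sum_{x\in G(\Lambda')}f(x)-\int f .$$

**Proposition 6.** *For each $\Lambda$, let $f_\Lambda:(\mathbb R^d)^d\to[0,1]$ be measurable and vanish outside $\Omega\cap K^d$. For $2\le Q\le k^{3/2}$,*
$$\frac1{N^d}\sum_{x\in\Gamma^d\cap\Omega}f_{\Lambda(x)}(x)=\frac1{Z_d}\sum_\Lambda\frac{\int f_\Lambda}{q(\Lambda)^d}+\sum_{\substack{\Lambda\subset\Lambda'\\q(\Lambda')\le Q}}\frac{\mu(\Lambda'/\Lambda)}{q(\Lambda')^d}D(f_\Lambda,\Lambda')+O(Q^{-1+\varepsilon}).$$

*Proof.* For $x\in\Gamma^d\cap\Omega$ put
$$S(x)=\sum\mu(\Lambda'/\Lambda)f_\Lambda(x),\qquad H(x)=\sum|\mu(\Lambda'/\Lambda)|\ge1,$$
where both sums run over $\Lambda\subset\Lambda'\subset\Lambda(x)$ with $q(\Lambda')\le Q$. If $q(\Lambda(x))\le Q$, Möbius inversion gives $S(x)=f_{\Lambda(x)}(x)$. Otherwise these two numbers differ by at most $2H(x)$.

Since $\Lambda'\subset\Lambda(x)$ means $x\in G(\Lambda')$,
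$$N^{-d}\sum_xS(x)=\sum_{\substack{\Lambda\subset\Lambda'\\q(\Lambda')\le Q}}\frac{\mu(\Lambda'/\Lambda)}{q(\Lambda')^d}\Big(\int f_\Lambda+D(f_\Lambda,\Lambda')\Big).$$
By (6) and (8), dropping the condition $q(\Lambda')\le Q$ in the terms $\int f_\Lambda$ costs $O(Q^{-1+\varepsilon})$. Then (7) gives the stated main term. It remains to prove
$$\sum_{\substack{x\in(K\cap\Gamma)^d\cap\Omega\\q(\Lambda(x))>Q}}H(x)\ll N^dQ^{-1+\varepsilon}.\tag{10}$$

We group the tuples by the lattice $\Delta=\Gamma\cap A_x\mathbb R^r$, in the manner of Schmidt [15] and Katznelson [11]. Write $\Delta=\Gamma\cap\xi^\perp$ with $\xi\in\Gamma^*$ primitive, so that $\det\Delta=|\xi|/N$. Call a vector *short* if its length is at most $\operatorname{diam}K$. The columns of $A_x$ are independent short vectors generating a sublattice of index $q(\Lambda(x))>Q$ in $\Delta$. Hence $|\xi|\ll N/Q$.

*Step 1: tuples in one lattice.* Let $M$ have rank $r$. Consider the $r$-tuples of independent short vectors of $M$ that generate a sublattice of index at most $Q$. We claim that there are none unless $\det M\ll1$, and that their number is
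$$\ll(\det M)^{-r}\min\big(1,Q(\det M)^{1/r}\big).\tag{11}$$

If such a tuple exists, a reduced basis of $M$ has lengths $l_1\le\dots\le l_r\ll1$. In this basis a tuple is an integer matrix with $0<|\det|\le Q$ whose $i$-th row has entries $O(1/l_i)$. Fix rows $2,\dots,r$, in $O((l_2\cdots l_r)^{-r})$ ways. The determinant must be a nonzero integer linear form in the first row. This leaves $O(l_1^{-r}\min(1,Ql_1))$ choices for that row. Since $l_1\ll(\det M)^{1/r}$, the claim follows.

*Step 2: one hyperplane.* Fix $x_0$ and $\Delta$, and put $M=A_x\Lambda$ and $M'=A_x\Lambda'$. Then $M\subset M'\subset\Delta$, and both $[M':M]$ and $[M:A_x\mathbb Z^r]$ are at most $Q$. Apply (11), and sum over $M$ using (8). The sum of $H(x)$ over these $x$ is
$$\ll Q^\varepsilon\sum_{\substack{M'\subset\Delta\\ \det M'\ll1}}(\det M')^{-r}\min\big(1,Q^2(\det M')^{1/r}\big).$$
There are $O((y/\det\Delta)^r)$ lattices $M'$ with $\det M'\le y$. Summing over dyadic $y\ll1$ gives $O(Q^\varepsilon(\det\Delta)^{-r}\log Q)$. There are $O(N)$ choices of $x_0$. So the left side of (10) is
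$$\ll N^dQ^{2\varepsilon}\sum_\xi|\xi|^{-r},$$
where $\xi$ runs over the normals that occur.

*Step 3: summing over normals.* Write $\xi=(a_1k_1,\dots,a_dk_d)$ with $a_i\in\mathbb Z$, and let $j$ be the last index with $a_j\ne0$. Then $|\xi|\ge k_j$, and the number of such $\xi$ with $|\xi|\le y$ is $O(y^j/(k_1\cdots k_j))$. We sum dyadically.

- For $j=d$, the bound $|\xi|\ll N/Q$ gives a contribution $O(1/Q)$.
- For $j<r$, the contribution is $O(k_j^{j-r}/(k_1\cdots k_j))=O(k^{-r})$.
- For $j=r$, project onto the first $r$ coordinates and put $N'=k_1\cdots k_r$. The projection of $\Delta$ has rank $r-1$ and determinant $|\xi|/N'$, and it contains $r-1$ independent short vectors. So $|\xi|\ll N'$, and the contribution is $O((\log N')/N')=O(k^{-r}\log k)$.

Since $r\ge2$ and $Q\le k^{3/2}$, all three contributions are $O(1/Q)$. As $\varepsilon$ is arbitrary, this proves (10). ∎

## 5. Proof of Theorem 2

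The number of discontinuities of $W_\Lambda$ grows with $q(\Lambda)$. We use monotonicity to bound its mean oscillation independently of $\Lambda$.

Call a measurable function $g:\Omega\to[0,1]$ *monotone* if $g(x)\le g(y)$ whenever $x^{-1}(K)\subset y^{-1}(K)$. Call $f$ *admissible* if it vanishes outside $\Omega\cap K^d$ and equals $g_1(1-g_2)$ on $\Omega$, with $g_1,g_2$ monotone. The function $W_\Lambda$ is admissible: take
$$g_1=\mathbf 1_{K^d},\qquad 1-g_2=\prod_j\max(1,\nu_j)^{-1}.$$
Let $\operatorname{osc}_\delta f(x)$ be the supremum minus the infimum of $f$ on the open ball of radius $\delta$ about $x$.

**Lemma 7.** *If $f$ is admissible, $0<\delta\le1$ and $t>0$, then*
$$\int_{\sigma(x)\le t}\operatorname{osc}_\delta f\ll\delta(t+\delta),\qquad\int\operatorname{osc}_\delta f\ll\delta .$$

*Proof.* The integrand vanishes outside a fixed ball $|x|\le C$, on which $\sigma$ is bounded. So the first estimate implies the second.

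If $\sigma(x)\le s$, some column of $A_x$ lies within $\sqrt r\,s$ of the span of the others. That span has codimension at least $2$ in $\mathbb R^d$. Hence
$$\operatorname{vol}\{|x|\le C:\sigma(x)\le s\}\ll s^2.\tag{12}$$
So the region $\sigma\le C_1\delta$ contributes $O(\delta^2)$, where $C_1$ is a large constant. Outside this region the $\delta$-ball about $x$ lies in $\Omega$, and $\operatorname{osc}_\delta f\le\operatorname{osc}_\delta g_1+\operatorname{osc}_\delta g_2$. By dyadic summation it suffices to show, for monotone $g$ and $C_1\delta\le s\ll1$, that
$$\int_{U}\operatorname{osc}_\delta g\ll\delta s,\qquad U=\{|x|\le C:s\le\sigma(x)\le2s\}.$$

Let $x\in U$ and $|y-x|<\delta$, so that $\sigma(y)\ge s/2$. If $x(\lambda)$ or $y(\lambda)$ lies in $K$, then $|\lambda|\ll1/s$, and hence $|x(\lambda)-y(\lambda)|\ll\delta/s$. Since $K$ contains a fixed ball about $0$, there is $\kappa\asymp\delta/s$, independent of $x$ and $y$, such that
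$$(e^\kappa x)^{-1}(K)\subset y^{-1}(K)\subset(e^{-\kappa}x)^{-1}(K).$$
Thus on $U$ we have $\operatorname{osc}_\delta g(x)\le\psi(x):=g(e^{-\kappa}x)-g(e^\kappa x)$.

For each $z\in\Omega$, the function $v\mapsto g(e^vz)$ is nonincreasing with values in $[0,1]$. Therefore $\psi\ge0$ and $\int_{\mathbb R}\psi(e^vz)\,dv\le2\kappa$.

Let $U'=\{|z|\le C:0<\sigma(z)\le2s\}$. This set contains $e^{-v}U$ for $0\le v\le1$. Substituting $x=e^vz$ and averaging over $v$ gives
$$\int_U\psi\le e^{d^2}\int_{U'}\int_0^1\psi(e^vz)\,dv\,dz\ll\kappa\operatorname{vol}U'\ll\delta s .\qquad∎$$

Tiling space by fundamental parallelepipeds of $G(\Lambda')$ gives
$$|D(f,\Lambda')|\le\int\operatorname{osc}_\delta f\quad\text{for some }\delta\asymp\rho(\Lambda')/k.\tag{13}$$
For admissible $f$ the right side is $O(\delta(1+\delta)^{d^2})$. This follows from Lemma 7 if $\delta\le1$, and from the bounded support of $f$ if $\delta>1$.

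From now on take
$$\beta=\frac{\theta}{2d^2}=\frac1{8d^3},\qquad Q=k^{1+\beta}.$$
If $q=q(\Lambda')\le Q$, then $\delta\ll q/k\le q^\beta$. So for admissible $f$,
$$|D(f,\Lambda')|\ll k^{-1}\rho(\Lambda')\,q(\Lambda')^{\theta/2}.\tag{14}$$
By Lemma 5 and Proposition 6, every family of admissible functions satisfies
$$N^{-d}\sum_{x\in\Gamma^d\cap\Omega}f_{\Lambda(x)}(x)=Z_d^{-1}\sum_\Lambda q(\Lambda)^{-d}\int f_\Lambda+O(1/k).\tag{15}$$
Taking $f_\Lambda=W_\Lambda$ and using (5) proves the asymptotic formula in Theorem 2.

Now let $d=3$, and take $f_\Lambda=0$ for $\Lambda\ne\mathbb Z^2$. For $f_{\mathbb Z^2}$ take first the indicator of $\Omega\cap K^3$, and then the indicator of its subset where $x(e_1+e_2)\in K$. Both are admissible. With $V=N\operatorname{vol}K$, (15) gives
$$N_\triangle=\big(Z_3^{-1}+O(1/k)\big)V^3,\qquad N_\square=\big(e(K)Z_3^{-1}+O(1/k)\big)V^3 .$$
Insert these in (4), and compare with the asymptotic formula just proved for large dilates of a fixed body. This gives $c(K)=Z_3^{-1}(\frac13-\frac14e(K))$ and completes the proof of Theorem 2. ∎

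For independent uniform $U_1,U_2,U_3\in[0,1]$, we have $U_1+U_2-U_3\in[0,1]$ with probability $2/3$. So $e([0,1]^3)=8/27$, and
$$c_3=\frac{7}{27\,\zeta(2)\zeta(3)}=\frac{14}{9\pi^2\zeta(3)}.$$

## 6. The error term in Theorem 1

Now the $k_i$ are integers, and $K=\prod I_i$, where $I_i=[z_i,z_i+1]$ with $z_i\in k_i^{-1}(\mathbb Z+\frac12)$. We may assume that $k$ is large. Put $R=k^{1/(3d^2)}$.

**Lemma 8.** *If $\Lambda\subset\Lambda'$ and $q(\Lambda')\le R$, then $|D(W_\Lambda,\Lambda')|\ll\rho(\Lambda')/(kR)$.*

*Proof.* Write $q=q(\Lambda')$, and take $\delta\asymp\rho(\Lambda')/k\le R/k$ as in (13). Let $Y=\{\lambda\in\Lambda:|\lambda|\le R\}$, so that $|Y|\ll qR^r\le R^d$. Define $W^R$ like $W_\Lambda$, but counting only $\lambda\in Y$ in each $\nu_j$. This function is admissible.

*Truncation.* The difference $W_\Lambda-W^R$ vanishes where $\sigma(x)>\sqrt d/R$. So its oscillation vanishes unless $\sigma(x)\ll1/R+\delta$. By (13) and Lemma 7,
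$$|D(W_\Lambda-W^R,\Lambda')|\ll\delta(1/R+\delta)\ll\rho(\Lambda')/(kR).$$
It remains to prove $|D(W^R,\Lambda')|\ll1/(kR)$.

*Patterns.* The $i$-th coordinate of $x$ is an affine function $y_i$ on $\mathbb R^r$. Its *pattern* records, for each $\lambda\in Y$, whether $y_i(\lambda)$ lies below, in, or above $I_i$. We only need patterns in which $e_0,\dots,e_r$ all map into $I_i$. A pattern is determined by a face of an arrangement of $2|Y|$ hyperplanes in $\mathbb R^d$, so $O(|Y|^d)$ patterns occur.

On $\Omega\cap K^d$, the value $W^R(x)\in[0,1]$ depends only on the patterns of $y_1,\dots,y_d$. Extend $W^R$ by the same rule to $K^d\setminus\Omega$. This does not change the integral. It changes the normalized lattice sum by $O(\delta^2)$, by (12), because the tiles of the added lattice points lie in $\{\sigma\ll\delta\}$.

The lattice $G(\Lambda')$ is the product of the lattices
$$G_i=\{\lambda\mapsto p+u\cdot\lambda:\ p\in k_i^{-1}\mathbb Z,\ u\in k_i^{-1}\Lambda'^*\}.$$
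For a pattern $\pi$, let $\alpha_i(\pi)$ be $qk_i^{-d}$ times the number of elements of $G_i$ with that pattern. Let $\alpha(\pi)$ be the volume of the set of real $(p,u)$ with that pattern. This volume does not depend on $i$, and $\sum_\pi\alpha(\pi)=1$.

*The midpoint rule.* Fix $i$ and $\pi$. For given $u$, the real $p$ that produce $\pi$ form a possibly empty interval. Its endpoints are a maximum and a minimum of fixed subfamilies of the numbers
$$z_i-u\cdot\lambda,\qquad z_i+1-u\cdot\lambda\qquad(\lambda\in Y).$$
Let $F(u)$ be its length. If $u\in k_i^{-1}\Lambda'^*$, all these numbers lie in $k_i^{-1}(\mathbb Z+\frac12)$. The interval then contains exactly $k_iF(u)$ points of $k_i^{-1}\mathbb Z$. Hence
$$\alpha_i(\pi)=qk_i^{-r}\sum_{u\in k_i^{-1}\Lambda'^*}F(u),\qquad\alpha(\pi)=\int F .$$

The function $F$ is supported in $[-1,1]^r$ and is $O(R)$-Lipschitz. It is affine on each cell of the arrangement of the $O(|Y|^2)$ hyperplanes on which two of the numbers above coincide.

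Tile $\mathbb R^r$ by fundamental parallelepipeds of diameter $O(\delta)$ centred at the points of $k_i^{-1}\Lambda'^*$. On a tile that meets none of these hyperplanes, the mean of $F$ equals its value at the centre. The other tiles meeting the support have total volume $O(|Y|^2\delta)$, and $F$ varies by $O(R\delta)$ on each. So $|\alpha_i(\pi)-\alpha(\pi)|\ll|Y|^2R\delta^2$, and
$$\sum_\pi|\alpha_i(\pi)-\alpha(\pi)|\ll|Y|^{d+2}R\delta^2\ll\frac{R^{d^2+2d+3}}{k^2}\le\frac1{kR}.$$
The product measures $\alpha_1\times\dots\times\alpha_d$ and $\alpha\times\dots\times\alpha$ therefore differ by $O(1/(kR))$ in total variation. This gives $|D(W^R,\Lambda')|\ll1/(kR)$. ∎

Apply Proposition 6 with $f_\Lambda=W_\Lambda$ and $Q=k^{1+\beta}$. By Lemmas 8 and 5, the terms with $q(\Lambda')\le R$ contribute $O(k^{-1}R^{-1})$. By (14) and Lemma 5, those with $R<q(\Lambda')\le Q$ contribute
$$O(k^{-1}R^{-\theta/2})=O\big(k^{-1-1/(24d^3)}\big).$$
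The term $Q^{-1+\varepsilon}$ is smaller than this when $\varepsilon$ is small. Together with (5), this proves the asymptotic formula in Theorem 1.

## 7. The constant in high dimension

In this section implied constants are absolute, $d$ is large, and $K=[0,1]^d$. Choose $\Lambda$ with probability $q(\Lambda)^{-d}/Z_d$. Independently, choose $x$ uniformly in $K^d$. Then $c_d=2\,\mathbb E\,W_\Lambda(x)$.

Call $\lambda\in\mathbb Q^r\setminus\{e_0,\dots,e_r\}$ *extra* if $\lambda\in\Lambda$ and $x(\lambda)\in K$. Write the barycentric coordinates of $\lambda$ as $(v_0,\dots,v_r)/m$, with least common denominator $m$. Put $v=(v_0,\dots,v_r,-m)\in\mathbb Z^{d+1}$. This vector determines $\lambda$, and its entries sum to zero.

By (6), $\mathbb P(\lambda\in\Lambda)=m^{-d}$. With $U_0,\dots,U_d$ independent and uniform in $[0,1]$, it follows that
$$\mathbb P(\lambda\text{ is extra})=s(v)^d,\qquad s(v)=\frac1m\,\mathbb P\Big(\sum_{i=0}^rv_iU_i\in[0,m]\Big).$$
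Here $s(v)$ is the density at $0$ of $v\cdot(U_0,\dots,U_d)$. It equals $|v|^{-1}$ times the volume of the section $[0,1]^{d+1}\cap v^\perp$. Ball's theorem [3] says that every hyperplane section of a unit cube has volume at most $\sqrt2$. Thus $s(v)\le\sqrt2/|v|$.

The integer $|v|^2$ is even. The value $2$ corresponds to the excluded points $e_i$. The value $4$ corresponds to the $3\binom d3$ *parallelogram points* $e_i+e_j-e_l$, with $i,j,l$ distinct. For these, $s(v)=2/3$.

**Other extra points.** We show that with probability $1-O(0.6^d)$ there is no extra point with $|v|^2\ge6$.

By (6), $\mathbb E\,q(\Lambda)^{1/2}\ll1$, so $\mathbb P(q(\Lambda)>4^d)\ll2^{-d}$. By Ball's theorem, the probability that some $x_i$ lies within $2^{-d}$ of the linear span of the others is $O(d2^{-d})$. Outside these events, an extra point has $m\le4^d$ and $|v_i|/m\le\sqrt d\,2^d$, so $|v|^2\le100^d$. It therefore suffices to bound
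$$\sum_{6\le|v|^2\le100^d}(2/|v|^2)^{d/2}.$$

The terms with $|v|^2\le2^{10}$ contribute $d^{O(1)}3^{-d/2}$. For any $J$, the number of $v$ with $|v|^2\le J$ is at most
$$e^d\Big(\sum_{z\in\mathbb Z}e^{-dz^2/J}\Big)^{d+1}\le e^d\big(1+\sqrt{\pi J/d}\big)^{d+1}.$$
So the shell $J/2<|v|^2\le J$ contributes at most
$$\big(2e/\sqrt J+2e\sqrt{\pi/d}\big)^d\big(1+\sqrt{\pi J/d}\big).$$
This is $O(4^{-d})$ for $2^{11}\le J\le d^2$. For $d^2<J\le2\cdot100^d$ it is $(O(d^{-1/2}))^d$. There are $O(d)$ dyadic shells, so the claim follows.

**Pairs of parallelogram points.** The conditions $U_i+U_j-U_l\in[0,1]$ for two different parallelogram points define different convex polytopes, each of volume $2/3$. So their intersection has volume less than $2/3$. At most six indices are involved, so only finitely many such volumes occur. Hence two parallelogram points are extra with probability $O(d^6\gamma_0^d)$, for an absolute $\gamma_0<2/3$.

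**Conclusion.** If there is no extra point, then $d!\,W_\Lambda=1$. Suppose that the only extra point is $e_i+e_j-e_l$, and let $h=\max(i,j,l)$. Then $\nu_t=t+1$ for $t<h$ and $\nu_t=t+2$ for $t\ge h$. So $d!\,W_\Lambda=(h+1)/(d+1)$. Outside the exceptional events above, we therefore have
$$1-d!\,W_\Lambda(x)=\sum_{\lambda\text{ a parallelogram point}}\Big(1-\frac{h(\lambda)+1}{d+1}\Big)\mathbf 1[\lambda\text{ is extra}].$$
Both sides are always $O(d^3)$. The average of $h+1$ over the three-element subsets of $\{0,\dots,d-1\}$ is $3(d+1)/4$. Taking expectations gives
$$1-\frac{d!}{2}c_d=\frac34\binom d3\Big(\frac23\Big)^d+O(\gamma^d)$$
for any fixed $\gamma$ with $\max(0.6,\gamma_0)<\gamma<2/3$. This completes the proof of Theorem 1. ∎

## 8. The plane: proof of Theorem 4

Here $\mu$ is the ordinary Möbius function and $M(y)=\sum_{\ell\le y}\mu(\ell)$. We use Walfisz's bound [18]
$$M(y)\ll ye^{-c\mathcal L(y)}.$$
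When $\Theta<1$ we also use Littlewood's bounds
$$M(y)\ll_\varepsilon y^{\Theta+\varepsilon},\qquad 1/\zeta(s)\ll_\varepsilon(1+|\operatorname{Im}s|)^\varepsilon\quad(\operatorname{Re}s\ge\Theta+\varepsilon).$$
See [17, §§14.2, 14.25]. The proofs there are written for $\Theta=1/2$ and apply to any $\Theta<1$.

Let $\mathcal E(m)$ denote either $me^{-c\mathcal L(m)}$ or $m^{\Theta+\varepsilon}$. The values of $c$ and $\varepsilon$ may change from line to line.

**Lemma 9.** *Let $h:[1,\infty)\to\mathbb R$ satisfy $h(1)=0$ and $h\ll1$, and let it be $O(1)$-Lipschitz. Then, uniformly in $h$,*
$$\sum_{\ell\le m}\mu(\ell)h(m/\ell)\ll\mathcal E(m).$$

*Proof.* Estimate the terms with $\ell\le\sqrt m$ trivially and the rest by partial summation. This bounds the sum by $O(\sqrt m+m\int_{\sqrt m}^m|M(y)|y^{-2}dy)$. The first bound follows, and so does the second if $\Theta=1$.

Suppose that $\Theta<1$. Take $0<\varepsilon<1/4$ with $\alpha=\Theta+\varepsilon<1$. Extend $h$ by zero to $(0,1)$, and put
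$$H_j(v)=(1-|v-j|)_+\,h(e^v),\qquad\widehat H_j(s)=\int H_j(v)e^{-sv}dv .$$
Then $h(m/\ell)=\sum_jH_j(\log(m/\ell))$, summed over $0\le j\le\lceil\log m\rceil$.

We have $H_j\ll1$ and $H_j'\ll e^j$ almost everywhere, with support in $[j-1,j+1]$. Plancherel's theorem gives
$$\int|\widehat H_j(\alpha+it)|^2(1+t^2e^{-2j})\,dt\ll e^{-2\alpha j}.$$
By Cauchy–Schwarz and $\Theta\ge1/2$,
$$\int|\widehat H_j(\alpha+it)|(1+|t|)^\varepsilon\,dt\ll e^{j(1/2+\varepsilon-\alpha)}\le1 .$$
The same argument shows that $\widehat H_j$ is integrable on $\operatorname{Re}s=2$. Mellin inversion therefore gives
$$\sum_\ell\mu(\ell)H_j(\log(m/\ell))=\frac1{2\pi i}\int_{(2)}\widehat H_j(s)\frac{m^s}{\zeta(s)}\,ds .$$
Since $\widehat H_j(s)\ll_j1/|s|$ in the strip $\alpha\le\operatorname{Re}s\le2$, we may move the line to $\operatorname{Re}s=\alpha$. Each of the $O(\log m)$ values of $j$ then contributes $O(m^\alpha)$. ∎

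**Upper bounds.** Put $g(u)=\{u\}(1-\{u\})$, where $\{u\}$ is the fractional part. Summing an arithmetic progression gives
$$F_\ell(y):=\sum_{j\in\mathbb Z}(y-\ell|j|)_+=\frac{y^2}\ell+\ell\,g(y/\ell).$$
In (1), separate the terms with $i=0$ and apply Möbius inversion to the rest:
$$T(m,n)=2+2m(n-1)+\sum_{\ell\le m}\mu(\ell)\big(F_\ell(m)-m\big)F_\ell(n).$$
With $\omega=n/m\ge1$, this becomes
$$T(m,n)=2+2m(n-1)+n^2A(m)+mn\sum_{\ell\le m}\mu(\ell)h_\omega(m/\ell),$$
where
$$h_\omega(u)=\Big(1-\frac1u+\frac{g(u)}{u^2}\Big)\frac{g(\omega u)}\omega$$
and
$$A(m)=\sum_{\ell\le m}\mu(\ell)\Big(\frac{m^2}{\ell^2}-\frac m\ell+g(m/\ell)\Big)=2\sum_{i\le m}(m-i)\frac{\varphi(i)}i .$$
The functions $g$ and $h_\omega$ satisfy the hypotheses of Lemma 9, uniformly in $\omega\ge1$. So, with $B(m)=A(m)-6m^2/\pi^2$,
$$E(m,n)=n^2B(m)+O\big(mn\,\mathcal E(m)\big).\tag{16}$$
Partial summation gives
$$\sum_{\ell\le m}\frac{\mu(\ell)}{\ell^2}=\frac6{\pi^2}+O\Big(\frac{\mathcal E(m)}{m^2}\Big),\qquad\sum_{\ell\le m}\frac{\mu(\ell)}\ell\ll\frac{\mathcal E(m)}m .$$
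Together with Lemma 9 for $g$, this shows that $B(m)\ll\mathcal E(m)$. Both upper bounds follow from (16).

**Lower bound for $a>1$.** Suppose that the limit superior in Theorem 4 is less than $2a+\Theta$. By (16), $B(m)\ll m^\alpha$ for some $0\le\alpha<\Theta$.

The function $A(y)=2\sum_{i\le y}(y-i)\varphi(i)/i$ is continuous and is linear between consecutive integers. So $B(y)\ll y^\alpha$ for all real $y\ge1$. For $\operatorname{Re}s>2$, termwise integration gives
$$\int_1^\infty B(y)y^{-s-1}dy=\frac{2\zeta(s-1)}{s(s-1)\zeta(s)}-\frac{6}{\pi^2(s-2)}.$$
The left side is holomorphic for $\operatorname{Re}s>\alpha$. There is a nontrivial zero $s_0$ of $\zeta$ in this half-plane. Since $-1<\operatorname{Re}(s_0-1)<0$, we have $\zeta(s_0-1)\ne0$. So the right side has a pole at $s_0$, a contradiction.

**Lower bound for $a=1$.** There are $8\varphi(i)$ primitive vectors in $\mathbb Z^2$ of maximum norm $i$, and their smaller absolute coordinate has mean $i/2$. So (1) gives $T(m,m)=2+\Phi(m)$, where
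$$\Phi(y)=4\sum_{i\le y}\varphi(i)(y-i)(2y-i).$$
The function $\Phi(y)-6y^4/\pi^2$ is continuous, with second derivative $O(y^2)$ between consecutive integers. Hence a bound $E(m,m)\ll m^{2+\alpha}$ with $0\le\alpha<\Theta$ would give $\Phi(y)-6y^4/\pi^2\ll y^{2+\alpha}$ for all real $y\ge1$. But for $\operatorname{Re}s>2$,
$$\int_1^\infty\Big(\Phi(y)-\frac{6y^4}{\pi^2}\Big)y^{-s-3}dy=\frac{4(s+4)\,\zeta(s-1)}{s(s+1)(s+2)\,\zeta(s)}-\frac6{\pi^2(s-2)},$$
and the same contradiction follows. ∎

## References

1. D. M. Acketa and J. D. Žunić, On the number of linear partitions of the $(m,n)$-grid, *Inform. Process. Lett.* 38 (1991), 163–168.
2. M. A. Alekseyev, On the number of two-dimensional threshold functions, *SIAM J. Discrete Math.* 24 (2010), 1617–1631; arXiv:math/0602511.
3. K. Ball, Cube slicing in $\mathbb R^n$, *Proc. Amer. Math. Soc.* 97 (1986), 465–473.
4. J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.
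5. P. H. Edelman, V. Reiner and V. Welker, Convex, acyclic, and free sets of an oriented matroid, *Discrete Comput. Geom.* 27 (2002), 99–116.
6. A.-M. Ernvall-Hytönen, K. Matomäki, P. Haukkanen and J. K. Merikoski, Formulas for the number of gridlines, *Monatsh. Math.* 164 (2011), 157–170.
7. P. Hall, The Eulerian functions of a group, *Quart. J. Math.* 7 (1936), 134–151.
8. P. Haukkanen and J. K. Merikoski, Asymptotics of the number of threshold functions on a two-dimensional rectangular grid, *Discrete Appl. Math.* 161 (2013), 13–18; arXiv:1110.3566.
9. A. A. Irmatov, A lower bound of the number of threshold functions in terms of combinatorial flags on the Boolean cube, arXiv:1811.10087.
10. A. A. Irmatov and Ž. D. Kovijanić, On the asymptotics of the logarithm of the number of threshold functions of $K$-valued logic, *Diskret. Mat.* 10:3 (1998), 35–56.
11. Y. R. Katznelson, Singular matrices and a uniform bound for congruence groups of $SL_n(\mathbb Z)$, *Duke Math. J.* 69 (1993), 121–136.
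12. J. Koplowitz, M. Lindenbaum and A. Bruckstein, The number of digital straight lines on an $N\times N$ grid, *IEEE Trans. Inform. Theory* 36 (1990), 192–197.
13. Ž. Kovijanić Vukićević, An enumerative problem in threshold logic, *Publ. Inst. Math. (Beograd)* 82(96) (2007), 129–134.
14. OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, September 2026, github.com/openai/math.
15. W. M. Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, *Duke Math. J.* 35 (1968), 327–339.
16. R. P. Stanley, An introduction to hyperplane arrangements, in *Geometric Combinatorics*, IAS/Park City Math. Ser. 13, AMS, 2007, 389–496.
17. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
18. A. Walfisz, *Weylsche Exponentialsummen in der neueren Zahlentheorie*, Berlin, 1963.
19. X. Xie, Boolean threshold functions, neuron capacity, and memory retrieval, arXiv:2609.29756.
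20. E. Zamaraeva and J. Žunić, Asymptotics of the number of 2-threshold functions, arXiv:2007.03984.
21. T. Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes, *Mem. Amer. Math. Soc.* 154 (1975).
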